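# Quadratic Chabauty for all modular curves of large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quadratic Chabauty set $X(\mathbb Q_p)_2$ is finite for every modular curve $X/\mathbb Q$ with a rational point, apart from the twists of finitely many curves. No hypothesis is made on the level structure or on the Mordell–Weil rank. Atkin–Lehner quotients and quaternionic Shimura curves over $\mathbb Q$ are included. The main ingredient is a non-vanishing theorem for central values and derivatives of $L$-functions, which we deduce from gonality.

## 1. Introduction

### 1.1. The result

Classifying Galois images of elliptic curves over $\mathbb Q$ means finding the rational points of modular curves. The hard cases have rank at least the genus, and the main practical tool for them is quadratic Chabauty. For instance, Nguyen [Ng] used a variant of it for the last step of the $7$-adic classification, granting a rank bound from [FL]. We ask for which modular curves the method can work.

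Let $B$ be an indefinite quaternion algebra over $\mathbb Q$, possibly $M_2(\mathbb Q)$, and put $\widehat B=B\otimes\mathbb A_f$. A *level* is an open subgroup $U\subset\widehat B^\times$ that contains $\mathbb Q^\times$, is compact modulo $\mathbb Q^\times$, and satisfies $\mathbb Q_{>0}\operatorname{Nrd}(U)=\mathbb A_f^\times$. It defines a smooth, projective, geometrically connected curve $X_U/\mathbb Q$, with Jacobian $J_U$ and
$$X_U(\mathbb C)=B^\times\backslash(\mathcal H^\pm\times\widehat B^\times)/U\ \cup\ \{\text{cusps}\}.$$

These curves include $X_H$ for every open $H\subset\mathrm{GL}_2(\widehat{\mathbb Z})$ with surjective determinant, and all Atkin–Lehner quotients of $X_0(N)$. We call a prime $p$ *good* for $U$ if $B$ splits at $p$ and $U$ contains a conjugate of $\mathrm{GL}_2(\mathbb Z_p)$.

A rational base point on a curve $X$ determines the Chabauty–Kim sets [Ki, BD]
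$$X(\mathbb Q)\subset X(\mathbb Q_p)_2\subset X(\mathbb Q_p)_1\subset X(\mathbb Q_p).$$

**Main Theorem.** *There is a finite set $\mathcal E$ of complex curves with the following property. Let $B$ and $U$ be as above. Suppose that $X_U(\mathbb Q)\ne\emptyset$ and that $X_{U,\mathbb C}$ is not isomorphic to a member of $\mathcal E$. Then $X_U(\mathbb Q_p)_2$ is finite for every good prime $p$.*

In particular, the conclusion holds whenever the genus exceeds an absolute constant. The theorem rests on the following statement, in which $A_f$ is the abelian variety attached to a newform $f$.

**Theorem 1.1.** *Let $k\ge1$. Outside finitely many complex isomorphism classes of curves $X_U$, there are more than $k$ newforms $f$ of weight $2$ and trivial character such that $A_f$ is an isogeny factor of $J_U$ and $\operatorname{ord}_{s=1}L(f,s)\le1$.*

Galois conjugate newforms are counted separately throughout.

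### 1.2. Why the general case was hard

Dogra and Le Fourn [DLF] proved finiteness for $X_0^+(\ell)$ and $X_{\rm ns}^+(\ell)$, for $\ell$ prime and genus at least $2$. They find factors of rank one by estimating averages of $L'(f,1)$. For a general level this meets two difficulties.

(a) The newforms occurring in $J_U$ are cut out by arbitrary local conditions, which may be highly ramified and may involve any number of primes.

(b) A curve of given genus can have twists of unbounded conductor that are again modular curves. The estimate must be uniform in these twists.

### 1.3. The idea in one paragraph

By the Gross–Zagier formula, a rational divisor supported on CM points lies, up to torsion, in the part of the Jacobian of analytic rank at most one. If this part involves few newforms, a polynomial of small degree in a single Hecke operator $T_q$ makes the divisor torsion. The Eisenstein element $T_q-q-1$ then makes it principal. If the divisor had small degree, we obtain a function of small degree, whereas these curves have large gonality. It remains to find, on some quotient of the curve, a CM point whose degree is small compared with the area. This is group theory.

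### 1.4. Plan of the paper

Section 2 discusses earlier work and Section 3 outlines the proof. Section 4 collects the facts we quote. Section 5 proves the key inequality, and Section 6 constructs the CM points. Section 7 supplies the Chabauty argument, and Section 8 completes the proof. Section 9 contains two complements.

### What is assumed and what is not proved

The results are unconditional and use no computer calculation. They fall short of the classification itself. We do not determine the finite sets $X_U(\mathbb Q_p)_2$, and we do not prove Serre's conjectured bound $37$. We have not computed $\mathcal E$, and the Main Theorem says nothing about twists of its members.

## 2. History of the problem and origin of the methods

### 2.1. Images of Galois

Rouse, Sutherland and Zureick-Brown [RSZB] reduced the classification of $\ell$-adic images to non-split Cartan curves and two curves of level $49$. The prime $7$ is treated in [FL, Ng]. Quadratic Chabauty has settled individual non-split Cartan levels, including $13$ [BDMTV], $23$ [HLLMP], $121$ [Ja], and $19$, $29$, $31$ [LH].

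Turcas [Tu] deduced Serre's uniformity from the Bombieri–Lang conjecture. He also reports Alpöge's announcement of that conjecture, and of surjectivity over $\mathbb Q$ for all primes above $2^{2^{161}}$. We use neither announcement. They concern $X(\mathbb Q)$, and do not say whether $X(\mathbb Q_p)_2$ is finite.

### 2.2. Quadratic Chabauty

Balakrishnan and Dogra [BD] showed that $X(\mathbb Q_p)_2$ is finite if $r<g+\rho-1$. Here $r$ and $\rho$ are the Mordell–Weil and Néron–Severi ranks of the Jacobian. Dogra and Le Fourn [DLF] showed how to work with a quotient of the Jacobian instead, provided certain Chow–Heegner points vanish. Section 7 follows their argument.

### 2.3. Hecke operators and gonality

Killing rational torsion with an Eisenstein element and then invoking gonality is a known device in the study of torsion points on elliptic curves; see [DKSS]. Lupoian and Rawson [LR] use related arguments to prove that Ceresa cycles of $X_0(N)$ are non-zero.

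### 2.4. What is new here

We turn this device into a lower bound for the number of newforms of analytic rank at most one (Theorem 5.1). We then show that the bound is non-trivial on some quotient of every curve outside finitely many geometric classes (Proposition 6.1). Together these replace the analytic part of [DLF] and cover all level structures.

## 3. Overview of the proof

**Step 1.** We replace $X_U$ by a quotient $X_V$, where $V$ contains the centre and is a product of local groups. This removes the twists.

**Step 2.** We bound the area of $X_V$ in terms of the degree of a CM point and the number $n(V)$ of newforms of analytic rank at most one.

**Step 3.** We choose $V$ so that the area is much larger than this degree. Hence $n(V)$ is large.

**Step 4.** We show that $n(V)\ge2$ implies that $X_V(\mathbb Q_p)_2$ is finite, and pull this back to $X_U$.

## 4. Product levels and CM points

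### 4.1. Area and gonality

Put $G=B^\times/\mathbb G_m$. A *product level* is a level that is the full preimage of a compact open subgroup $\prod_\ell V_\ell\subset G(\mathbb A_f)$. We denote both groups by $V$.

For any level $U$, let $U_\ell$ be its image in $G(\mathbb Q_\ell)$. If $\prod V_\ell$ is compact open and $U_\ell\subset V_\ell$ for all $\ell$, then $V$ is a product level and there is a finite morphism $X_U\to X_V$ over $\mathbb Q$. Every prime good for $U$ is then good for $V$.

Let $\mu(V)$ be $3/\pi$ times the hyperbolic area of $X_V$. Then $\mu(V)=\prod_\ell\mu_\ell(V_\ell)$, where $\mu_\ell$ is inversely proportional to Haar measure. On the maximal compact subgroups of $G(\mathbb Q_\ell)$ it takes these values:

- $1$ on the stabiliser of a vertex of the Bruhat–Tits tree;
- $(\ell+1)/2$ on the stabiliser of an unoriented edge;
- $(\ell-1)/2$ on $G(\mathbb Q_\ell)$, when $B$ ramifies at $\ell$.

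By Selberg and Jacquet–Langlands, the Laplacian on $X_V$ has spectral gap $\lambda_1\ge3/16$. The inequality $\lambda_1\cdot\text{area}\le8\pi\operatorname{gon}_{\mathbb C}$ of [Zo, Ab] therefore gives
$$\operatorname{gon}_{\mathbb C}(X_V)\ge\mu(V)/128.\tag{1}$$

### 4.2. The Hecke algebra

Fix a product level $V$, and write $X=X_V$ and $J=J_V$. Since $V$ contains the centre, $J$ is isogenous over $\mathbb Q$ to a product of varieties $A_f$, with $f$ of weight $2$ and trivial character. Let $n(V)$ be the number of distinct newforms occurring in $J$ with $\operatorname{ord}_{s=1}L(f,s)\le1$.

We use the following theorem of Gross–Zagier and Kolyvagin–Logachev [GZ, KL].

> If $r=\operatorname{ord}_{s=1}L(f,s)\le1$, then every conjugate of $f$ has analytic rank $r$, the group $A_f(\mathbb Q)$ has rank $r\dim A_f$, and the Tate–Shafarevich group of $A_f$ is finite.

Choose an isogeny $(\pi,\pi')\colon J\to A\times A'$, where $A$ collects the factors of analytic rank at most one and $A'$ collects the others. Then $\operatorname{Hom}(A,A')=0$.

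For $m$ a product of good primes, let $T_m\subset X\times X$ be the correspondence of cyclic $m$-isogenies. It is symmetric, and $T_1$ is the diagonal $\Delta$. The $T_m$ span a $\mathbb Q$-algebra $\mathbb T\subset\operatorname{End}(J)\otimes\mathbb Q$. By strong multiplicity one, $\mathbb T$ is the product of the coefficient fields of the Galois orbits of newforms in $J$. Let $e\in\mathbb T$ be the idempotent belonging to $A$. Then $\dim_{\mathbb Q}e\mathbb T=n(V)$.

**Lemma 4.1.** *If $q$ is an odd good prime, then $T_q-q-1$ kills $J(\mathbb Q)_{\rm tors}$.*

*Proof.* The Jacobian has good reduction at $q$, and reduction is injective on rational torsion because $q>2$. By the Eichler–Shimura relation, $T_q$ reduces to the sum of Frobenius and Verschiebung. No diamond operator appears, since $V$ contains the centre. On $J(\mathbb F_q)$ the two summands act as $1$ and $q$. ∎

### 4.3. CM points

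An imaginary quadratic field $F\subset B$ fixes a point $\tau\in\mathcal H$. The points $[\tau,g]$, for $g\in\widehat B^\times$, are the CM points with field $F$. Let $O_\ell$ be the image of $(\mathcal O_F\otimes\mathbb Z_\ell)^\times$ in $G(\mathbb Q_\ell)$.

By Shimura reciprocity, $\operatorname{Gal}(\overline{\mathbb Q}/F)$ acts on these points through left multiplication by $\widehat F^\times$. So the closed point $z$ of $X$ defined by $[\tau,g]$ satisfies
$$\deg z\le2h_F\prod_\ell\,[O_\ell:O_\ell\cap g_\ell V_\ell g_\ell^{-1}],\tag{2}$$
where $h_F$ is the class number of $F$.

The Hodge class is
$$\xi=K_X+\sum_{c\text{ cusp}}c+\sum_{x\text{ elliptic}}(1-1/e_x)\,x\ \in\ \operatorname{Pic}(X)\otimes\mathbb Q,\tag{3}$$
where $e_x$ is the order of $x$. It has positive degree and is compatible with pullback under change of level. So each Hecke correspondence multiplies $\xi$ by its degree.

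For a divisor $D$ defined over $\mathbb Q$, put
$$[D]=D-\frac{\deg D}{\deg\xi}\,\xi\ \in\ J(\mathbb Q)\otimes\mathbb Q.$$
This map commutes with the Hecke operators. If $X$ has cusps, the norm of the modular discriminant shows that $\xi$ is represented by a cuspidal divisor. Hence $[D]=0$ for cuspidal $D$, by the Manin–Drinfeld theorem.

The Gross–Zagier formula of Yuan, Zhang and Zhang [YZZ, Theorem 1.2], for the trivial character, has the following consequence at every level.

> Let $\phi\colon J\to A_f$ be a homomorphism over $\mathbb Q$, and let $x$ be a CM point with field $F$. If the trace to $F$ of $\phi(x-\xi/\deg\xi)$ is non-zero in $A_f(F)\otimes\mathbb Q$, then $L(f,s)L(f\otimes\chi_F,s)$ has a simple zero at $s=1$.

**Lemma 4.2.** *If $D$ is a divisor defined over $\mathbb Q$ and supported on CM points and cusps, then $\pi'[D]=0$.*

*Proof.* We may assume that $D$ is a closed CM point, with field $F$. It is a sum of at most two orbits of $\operatorname{Gal}(\overline{\mathbb Q}/F)$. For each factor $A_f$ of $A'$, the function $L(f,s)$ vanishes to order at least $2$. By the statement above, each orbit has image zero in $A_f(F)\otimes\mathbb Q$. ∎

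## 5. The key inequality

For a prime $q$ and an integer $k\ge0$, put
$$c(q,k)=256\,(q+1)^2(\sqrt q+1)^{2k}.$$

**Theorem 5.1.** *Let $V$ be a product level, $q$ an odd good prime, and $z$ a closed CM point of $X_V$. Then*
$$\mu(V)\le c\bigl(q,n(V)\bigr)\deg z.$$

*Proof.* Write $n=n(V)$. Let $P(t)=\prod_f(t-a_q(f))\in\mathbb Z[t]$, the product being over the $n$ newforms of analytic rank at most one. Consider the divisor of degree zero
$$E=(T_q-q-1)^2P(T_q)\,z.$$

*The divisor $E$ is principal.* We have $P(T_q)e=0$, and $[z]=e[z]$ by Lemma 4.2. So the degree-zero divisor $(T_q-q-1)P(T_q)z$ defines a torsion point of $J(\mathbb Q)$. Now apply Lemma 4.1.

*The divisor $E$ is non-zero.* Let $F$ be the CM field of $z$. A CM point $[\tau,g]$ determines the vertex $g_qV_q$ of the tree at $q$, up to the action of $F^\times$. Define its *depth* as the distance from this vertex to the set of vertices whose maximal orders contain $\mathcal O_F\otimes\mathbb Z_q$. That set is a vertex, an edge or a line. Hence every vertex has a neighbour whose depth is larger by one.

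All geometric points of $z$ have the same depth $d$. The operator $T_q$ replaces a vertex by the sum of its neighbours. Thus $T_q^{n+2}z$ contains a point of depth $d+n+2$, and no lower power of $T_q$ produces such a point. Since $E$ is obtained from $z$ by a monic polynomial of degree $n+2$ in $T_q$, we have $E\ne0$.

*The divisor $E$ is small.* For a geometric divisor with real coefficients, let $\|\cdot\|$ be the sum of their absolute values. Then $\|T_qD\|\le(q+1)\|D\|$. Since $|a_q(f)|\le2\sqrt q$, we get
$$\|E\|\le(2q+2)^2(q+1+2\sqrt q)^n\deg z.$$

So $E$ is the divisor of a non-constant function of degree
$$\tfrac12\|E\|\le2(q+1)^2(\sqrt q+1)^{2n}\deg z.$$
The theorem follows from (1). ∎

## 6. CM points of small degree

Fix $k\ge1$. Call a level $U$ *$k$-large* if there are a product level $V\supset U$, an odd prime $q$ good for $V$, and a closed CM point $z\in X_V$ such that
$$\mu(V)>c(q,k)\deg z.$$
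By Theorem 5.1, we then have $n(V)>k$. Conjugating $U$ changes neither this property nor the curve $X_U$.

**Proposition 6.1.** *As $B$ varies and $U$ runs over the levels that are not $k$-large, the curves $X_{U,\mathbb C}$ fall into finitely many isomorphism classes.*

*Proof.* Suppose that $(B_i,U_i)$ is a sequence of levels, none of them $k$-large, whose complex curves are pairwise non-isomorphic. We pass to subsequences freely.

*Step 1: the Atkin–Lehner level is bounded.* Choose maximal compact subgroups $K_{i,\ell}\supset U_{i,\ell}$, taking an edge stabiliser whenever this is possible. Let $M_i$ be the product of the primes at which $B_i$ ramifies or $K_{i,\ell}$ is an edge stabiliser. Put $K_i=\prod_\ell K_{i,\ell}$. Then
$$\mu(K_i)\ge\prod_{\ell\mid M_i}\frac{\ell-1}{2}\gg M_i^{9/10}.$$

Every prime dividing $M_i$ ramifies in $F=\mathbb Q(\sqrt{-M_i})$, so $F$ embeds in $B_i$. At a prime where $B_i$ splits, $O_\ell$ fixes a vertex, and it also fixes an edge if $\ell$ ramifies in $F$. We can therefore choose $g$ with $O_\ell\subset g_\ell K_{i,\ell}g_\ell^{-1}$ for every $\ell$. By (2), the curve $X_{K_i}$ has a CM point of degree at most $2h_F\ll M_i^{3/5}$.

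The least odd prime $q\nmid M_i$ is good for $K_i$ and is $O(\log 2M_i)$. So $c(q,k)$ is bounded by a fixed power of $\log 2M_i$, up to a constant. Since $U_i$ is not $k$-large, the $M_i$ are bounded.

After conjugation we may now assume that $B_i=B$, $M_i=M$ and $K_i=K$ are fixed. Fix also the field $F$ and the point $[\tau,g]$ just constructed.

In the next two steps we use product levels $V$ that differ from $K$ at only one prime. One of the two smallest odd primes not dividing $M$ is good for such a $V$. So it suffices to make $\mu(V)/\deg z$ arbitrarily large.

*Step 2: large primes.* Let $\ell\ge29$ be prime to $M$, and identify $K_\ell$ with $\mathrm{PGL}_2(\mathbb Z_\ell)$. Suppose that $U_{i,\ell}$ does not contain the image of $\mathrm{SL}_2(\mathbb Z_\ell)$.

For $\ell\ge5$, no proper closed subgroup of $\mathrm{SL}_2(\mathbb Z_\ell)$ surjects onto $\mathrm{PSL}_2(\mathbb F_\ell)$ [Se, IV, §3.4]. Hence the reduction $\overline U$ of $U_{i,\ell}$ does not contain $\mathrm{PSL}_2(\mathbb F_\ell)$. Nor is $\overline U$ contained in a Borel subgroup, since $U_{i,\ell}$ would then fix an edge, contrary to the choice of $K_{i,\ell}$. By Dickson's classification, $|\overline U|\le2(\ell+1)$.

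Let $V_\ell$ be the preimage of $\overline U$. Then $\mu(V)\ge\mu(K)\,\ell(\ell-1)/2$. The reduction of $g_\ell^{-1}O_\ell g_\ell$ has order at most $\ell+1$, so (2) gives $\deg z\le2h_F(\ell+1)$. The ratio is $\gg\ell$, so $\ell$ is bounded independently of $i$.

Thus there is a finite set $S$, which we take to contain the primes dividing $30M$, such that $U_{i,\ell}$ contains the image of $\mathrm{SL}_2(\mathbb Z_\ell)$ for all $i$ and all $\ell\notin S$.

*Step 3: small primes.* Fix $\ell\in S$, and suppose that $[K_\ell:U_{i,\ell}]\to\infty$. Choose a $K_\ell$-stable lattice $\mathfrak L$ in the Lie algebra of $G(\mathbb Q_\ell)$. For large $m$, the group $K(m)=\exp(\ell^m\mathfrak L)$ is an open normal pro-$\ell$ subgroup of $K_\ell$, with Frattini subgroup $K(m+1)$.

By a diagonal argument we may assume that, for each $m$, the group $U_{i,\ell}K(m)$ equals a fixed group $W_m$ for all large $i$. Put $W=\bigcap_mW_m$. Then $W_m=WK(m)$.

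The group $W$ is not open. Indeed, suppose that $W\supset K(m)$. For large $i$, the group $U_{i,\ell}\cap K(m)$ then surjects onto $K(m)/K(m+1)$, so it equals $K(m)$. This contradicts the growth of the index.

Therefore $W$ is an $\ell$-adic Lie group of dimension $w\le2$, and
$$[K_\ell:W_m]\asymp\ell^{(3-w)m}.$$
Take $V_\ell=W_m$. For each $m$, we have $V\supset U_i$ for all large $i$. There are two cases.

- If $w\le1$, keep the point $[\tau,g]$. Since $O_\ell$ has dimension one, (2) gives $\deg z\ll\ell^m$, while $\mu(V)\gg\ell^{2m}$.
- If $w=2$, the Lie algebra of $W$ is a Borel subalgebra. So $B$ splits at $\ell$, and $W$ contains an open subgroup of a split torus. Choose an imaginary quadratic field $F'\subset B$ in which $\ell$ splits. Choose $g'$ so that $g'_\ell$ conjugates this torus to the torus of $F'$ at $\ell$. By (2), the resulting CM point has degree bounded independently of $m$, while $\mu(V)\gg\ell^m$.

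In both cases $\mu(V)/\deg z\to\infty$ with $m$, a contradiction. So the indices $[K_\ell:U_{i,\ell}]$ are bounded. Since $K_\ell$ is topologically finitely generated, we may assume that $U_{i,\ell}$ is independent of $i$ for each $\ell\in S$.

*Step 4: entanglement between primes.* Let $C_i\subset U_i$ be the closed commutator subgroup. It is a compact subgroup of the norm-one group $\widehat B^1$. Commutators do not see the centre, so the projection $C_\ell$ of $C_i$ at $\ell$ depends only on $U_{i,\ell}$. For $\ell\notin S$ it is $\mathrm{SL}_2(\mathbb Z_\ell)$. For $\ell\in S$ it is a fixed compact open subgroup.

Let $\ell\notin S$. As $\ell>5$, the simple group $\mathrm{PSL}_2(\mathbb F_\ell)$ is not a subquotient of $C_r$ for any prime $r\ne\ell$. It is therefore a subquotient of the kernel of $C_i\to\prod_{r\ne\ell}C_r$. By the lifting statement in Step 2, this kernel is $\mathrm{SL}_2(\mathbb Z_\ell)$. Hence
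$$C_i=C_{i,S}\times\prod_{\ell\notin S}\mathrm{SL}_2(\mathbb Z_\ell).$$

For $\ell\in S$, fix an open normal pro-$\ell$ subgroup $P_\ell\subset C_\ell$. The intersection $C_{i,S}\cap\prod_{\ell\in S}P_\ell$ has bounded index in $C_{i,S}$. It is the product of its projections, because the primes are distinct, and each projection has bounded index in $C_\ell$. It follows that all the $C_i$ contain one fixed open subgroup of $\widehat B^1$.

The Fuchsian group of $X_{U_i}$ thus lies between a fixed congruence group and the Fuchsian group of $X_K$. The former has finite index in the latter, so there are only finitely many possibilities. This contradicts the choice of the sequence. ∎

## 7. The Chabauty argument

We use the following criterion of Dogra and Le Fourn [DLF, §1].

> Let $X/\mathbb Q$ have genus at least $2$ and good reduction at $p$, and let $j\colon X\to J$ be the embedding given by a rational point. Let $(\pi,\pi')\colon J\to A\times A'$ be an isogeny with $\operatorname{Hom}(A,A')=0$. Let $N\subset\operatorname{NS}(A)$ be the group of classes of line bundles $L$ over $\mathbb Q$ such that $j^*\pi^*L$ has degree zero and torsion image in $A'$. If
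> $$\operatorname{rk}A(\mathbb Q)<\dim A+\operatorname{rk}N,$$
> then $X(\mathbb Q_p)_2$ is finite.

**Proposition 7.1.** *Let $V$ be a product level with $n(V)\ge2$, and let $b\in X_V(\mathbb Q)$. Then $X_V(\mathbb Q_p)_2$ is finite for every good prime $p$.*

*Proof.* The genus of $X=X_V$ is at least $n(V)\ge2$. If some factor of $J$ has analytic rank zero, then its Mordell–Weil and Tate–Shafarevich groups are finite, and $X(\mathbb Q_p)_1$ is already finite.

Otherwise $\operatorname{rk}A(\mathbb Q)=\dim A$, and it suffices to find a non-zero class in $N$. Since $\dim e\mathbb T\ge2$, there is a non-zero $t\in e\mathbb T$ with trace zero on $H_1(J,\mathbb Q)$. After scaling, $t$ is induced by a divisor $Z=\sum_mc_mT_m$ with integer coefficients.

Let $\mathcal P$ be the Poincaré bundle on $J\times J$, and put $L=(1,t)^*\mathcal P$. The endomorphism $t$ is symmetric and non-zero, so $L$ has non-zero Néron–Severi class. As $t=ete$, a power of $L$ is pulled back from $A$.

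By the see-saw principle, $(j\times j)^*(1\times t)^*\mathcal P$ has class
$$\pm\bigl(Z-Z(b)\times X-X\times Z(b)\bigr).$$
Restricting to the diagonal gives
$$j^*L=\pm\bigl(\Delta^*Z-2Z(b)\bigr).$$
By the Lefschetz formula, its degree is $\mp\operatorname{tr}(t\mid H_1)=0$.

It remains to show that its image in $A'(\mathbb Q)\otimes\mathbb Q$ vanishes. We treat the terms separately.

- We have $[Z(b)]=t[b]$. This is killed by $\pi'$, since $t\in e\mathbb T$.
- For $m>1$, the correspondence $T_m$ meets the diagonal properly. A non-cuspidal point of the intersection lifts to a point of $\mathcal H$ fixed by a non-scalar element of $B^\times$, so it is a CM point. Lemma 4.2 gives $\pi'[\Delta^*T_m]=0$.
- For $m=1$, we have $\Delta^*T_1=-K_X$. Elliptic points are CM points, so (3) and Lemma 4.2 give $\pi'[K_X]=0$.

Hence $\operatorname{rk}N\ge1$, and the criterion applies. ∎

## 8. Proof of the Main Theorem

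*Proof of Theorem 1.1.* By Proposition 6.1, the level $U$ is $k$-large outside finitely many complex isomorphism classes. In that case Theorem 5.1 gives a product level $V\supset U$ with $n(V)>k$. The morphism $X_U\to X_V$ makes $J_V$ a quotient of $J_U$. ∎

*Proof of the Main Theorem.* Let $\mathcal E$ be the finite set given by Proposition 6.1 for $k=1$, and let $U$ and $p$ be as in the statement.

1. The level $U$ is $1$-large, so there is a finite morphism $\varphi\colon X_U\to X_V$ with $n(V)\ge2$.
2. The prime $p$ is good for $V$, and the base point of $X_U$ maps to a rational point of $X_V$. By Proposition 7.1, $X_V(\mathbb Q_p)_2$ is finite.
3. Selmer varieties and unipotent Kummer maps are functorial in pointed curves. So $\varphi$ maps $X_U(\mathbb Q_p)_2$ into $X_V(\mathbb Q_p)_2$.

Since $\varphi$ has finite fibres, $X_U(\mathbb Q_p)_2$ is finite. ∎

## 9. Remarks

### 9.1. An explicit case

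Theorem 5.1 and Proposition 7.1 are explicit. We have $c(3,1)<30573$. So quadratic Chabauty applies to every product level $V$ such that $3$ is good, $X_V$ has a rational CM point, and $\mu(V)\ge30573$. It then applies to every curve with a rational point that covers $X_V$.

### 9.2. When depth one suffices

The same argument can produce quotients of rank zero.

**Proposition 9.1.** *Let $V$ be a product level, and let $z\in X_V$ be a closed CM point whose residue field contains its CM field $F$. Let $q$ be an odd good prime unramified in $F$. If $\mu(V)>128(q+1)\deg z$, then $J_V$ has a factor $A_f$ with $L(f,1)\ne0$.*

*Proof.* Over $F$ we have $z=D+\overline D$, with $D$ and $\overline D$ conjugate and disjoint. Let $y\in J_V(F)$ be the class of $D-\overline D$, so that $\overline y=-y$.

Suppose that $y$ is torsion. Frobenius at $q$ acts on its reduction by $\chi_F(q)$. As in Lemma 4.1, the divisor
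$$E=\bigl(T_q-\chi_F(q)(q+1)\bigr)(D-\overline D)$$
is then principal.

Let $d$ be the depth of $z$. A vertex of depth $d+1$ has exactly one neighbour of depth $d$. So the points of depth $d+1$ in $T_qD$ and in $T_q\overline D$ are distinct, and $E\ne0$. As $\|E\|\le2(q+1)\deg z$, this contradicts (1).

Hence $y$ has non-torsion image in some $A_f$. By the Gross–Zagier formula, $L(f,s)L(f\otimes\chi_F,s)$ has a simple zero at $s=1$. The twist of $A_f$ by $\chi_F$ has positive rank, so $L(f\otimes\chi_F,1)=0$ by §4.2. Therefore $L(f,1)\ne0$. ∎
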